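\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dmin}{d_{\mathrm{min}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Doubly Transitive Codes Achieve Capacity \\ on Erasure Channels: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Kudekar, Kumar, Mondelli, Pfister, \c{S}a\c{s}o\u{g}lu, and Urbanke that linear codes with doubly transitive permutation groups achieve capacity on erasure channels under bitwise maximum a posteriori decoding.
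The original proof quotes a sharp threshold theorem, which rests on a hypercontractive or logarithmic Sobolev inequality.
Our proof needs neither, and it uses no Fourier analysis, entropy, or differential inequality.
For a code of length $N$ and rate $R$, we show that the erasure level at which a bit can no longer be recovered from the others has mean $1-R$ and variance at most $2/\log(N-1)$.
The tools are the Efron-Stein inequality and a short induction based on the concavity of a power function.
\end{abstract}

\section{Introduction}

\subsection{Overview}

Kudekar et al.~\cite{KKMPSU} showed that Reed-Muller codes achieve capacity on the erasure channel, and that under bitwise maximum a posteriori (bit-MAP) decoding this is a consequence of their symmetry.
Their main theorem reads as follows.

\begin{theorem*}[\cite{KKMPSU}]
Consider a sequence of linear codes with doubly transitive permutation groups, blocklengths tending to infinity, and rates tending to $r\in(0,1)$.
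On a memoryless erasure channel with erasure probability $p<1-r$, the bit erasure probability under bit-MAP decoding tends to $0$.
\end{theorem*}

The proof in~\cite{KKMPSU} has an easy part and a hard part.
The easy part is the area theorem~\cite{AKtB}, which locates the decoding threshold provided that it is sharp.
The hard part is sharpness, which is imported from the theory of boolean functions.

This article proves the theorem from first principles, over every finite field and with no added hypothesis.
The hard part is replaced by Section~\ref{sec:threshold}, which takes about a page.
The speed of convergence that we obtain is slower than in~\cite{KKMPSU}; see Section~\ref{sec:limits}.

\subsection{Earlier Work}

The principle that small influences force a sharp threshold goes back to Russo's approximate zero-one law~\cite{Russo}.
The version used in~\cite{KKMPSU} is due to Friedgut and Kalai~\cite{FK} and follows from~\cite{KKL,BKKKL,Talagrand}, where the main tool is hypercontractivity.
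Rossignol~\cite{Rossignol} and Falik and Samorodnitsky~\cite{FS} found an argument through a logarithmic Sobolev inequality; see also~\cite[Ch.~9]{BLM}.
Combined with the area theorem, it gives the shortest complete proof of the theorem above that we know in the literature.

For Reed-Muller codes there are now several other proofs, which cover all binary memoryless symmetric channels~\cite{RP,AS,PR,Pfister}.
The most recent, by Pfister~\cite{Pfister}, uses Finner's inequality and also avoids Fourier analysis and hypercontractivity.
These proofs need shorter punctured codes of nearly the same rate, and such codes are not part of the hypothesis above.

Several of our ingredients are known.
The random level at which a monotone boolean function flips is studied by Ahlberg and Steif~\cite{AhlbergSteif}.
It appears as the \emph{extrinsic threshold} in~\cite{Scaling}, where Fourier methods give the finite-length scaling of Reed-Muller codes.
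Kalai~\cite{Kalai} proved that this level is concentrated when all Shapley values are small, and Kalai and Lifshitz~\cite{KL} obtained the optimal bound by hypercontractivity.
Thus, what we claim as new in Theorem~\ref{thm:variance} is its proof.
Finally, Lemma~\ref{lem:subcube} is a two-sided variant of the classical inequality $\mu_{p^\gamma}(\Omega)\le\mu_p(\Omega)^\gamma$ for monotone $\Omega$ and $\gamma\ge1$~\cite[Ch.~4]{BP},~\cite[Theorem~2.38]{Grimmett}.
We borrow the induction and the concavity step from its proof.

\subsection{Outline of the Proof}

Erase the code bits at independent uniform times in $[0,1]$, and let $T$ be the time at which the last bit can no longer be recovered from the others.
Counting dimensions gives $\E T=1-R$, so it is enough to show that $T$ has small variance.

Each other bit $k$ is pivotal for this recovery during a random interval of time, of length $L_k$ say.
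Simple arguments give
\[
\Var T\le\frac14\sum_k\E L_k^2
\qquad\text{and}\qquad
\sum_k\E L_k\le1 .
\]
Hence, we only need to show that long intervals contribute little to the second sum.

The key observation is that a bit which is pivotal at two different times is pivotal for \emph{every} erasure pattern between the two patterns seen at those times.
These patterns form a random subcube.
By double transitivity, it is rare for a given bit to be pivotal.
We show by induction that a rare event is much less likely to contain a whole random subcube than a single random point.

Section~\ref{sec:prelim} translates the decoding problem into a question about monotone families.
Section~\ref{sec:threshold} bounds the variance, and Section~\ref{sec:main} deduces the theorem.
Applications and a comparison with the earlier proof follow in Sections~\ref{sec:applications} and~\ref{sec:discussion}.

\section{Preliminaries}
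\label{sec:prelim}

Let $\mc{C}\subseteq\F_q^N$ be a linear code with length $N\ge3$, dimension $K$, and rate $R=K/N$.
We call its symbols bits even if $q>2$.
The facts in this section are standard and appear in~\cite{KKMPSU}; we include their proofs.

We use the following notation.
\begin{itemize}
\item $[N]=\{1,\dots,N\}$, $x_+=\max\{x,0\}$, and logarithms are natural.
\item $U_1,U_2,\dots$ are independent and uniform on $[0,1]$. We ignore the null event that two of them coincide.
\item Given a finite ground set $V$ of indices, $A_p=\{j\in V\mid U_j\le p\}$. This is the erasure pattern on $V$ of a channel with erasure probability $p$, and it grows with $p$.
\item For a family $\mc{F}$ of subsets of $V$, $\mu_p(\mc{F})=\Pr(A_p\in\mc{F})$.
\item The family $\mc{F}$ is \emph{monotone} if it is closed under taking supersets, and \emph{symmetric} if it is invariant under a transitive group of permutations of $V$.
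\end{itemize}

\subsection{Erasure Probabilities and EXIT Functions}

Let $g_1,\dots,g_N\in\F_q^K$ be the columns of a generator matrix.
Let $\Omega_i$ be the family of sets $A\subseteq[N]\setminus\{i\}$ such that some codeword $c$ with $c_i\ne0$ is supported in $A\cup\{i\}$.
This family is monotone and, by linear algebra,
\[
A\in\Omega_i\iff g_i\notin\spn\{g_j\mid j\notin A\cup\{i\}\}.
\]
The extrinsic information transfer (EXIT) function of bit $i$ is $h_i(p)=\mu_p(\Omega_i)$, with ground set $[N]\setminus\{i\}$.

The bit-MAP decoder fails on bit $i$ when two codewords that agree with the received bits differ at $i$.
This happens exactly when bit $i$ is erased and the other erasures form a set in $\Omega_i$.
The average bit erasure probability is therefore
\begin{equation}
\label{eq:Pb}
P_b(p)=\frac pN\sum_{i=1}^N h_i(p).
\end{equation}
We write $P_B(p)$ for the probability that the decoder fails on at least one bit.
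A sequence of codes with rates tending to $r$ \emph{achieves capacity} under bit-MAP (respectively, block-MAP) decoding if $P_b(p)\to0$ (respectively, $P_B(p)\to0$) for each $p\in[0,1-r)$.

\begin{proposition}[Area theorem~\cite{AKtB}]
\label{prop:area}
$\sum_{i=1}^N\int_0^1h_i(p)\,dp=K$.
\end{proposition}
\begin{IEEEproof}
Since $U_i$ is uniform and independent of the other $U_j$,
\[
\int_0^1h_i(p)\,dp=\Pr\big(g_i\notin\spn\{g_j\mid U_j>U_i\}\big).
\]
List the columns in decreasing order of $U_j$.
Exactly $K$ of them lie outside the span of their predecessors, so these probabilities sum to $K$.
\end{IEEEproof}

\subsection{Permutation Groups}

The permutation group of $\mc{C}$ consists of the coordinate permutations that map $\mc{C}$ to itself.
It is \emph{doubly transitive} if, for each $i$, the subgroup fixing $i$ is transitive on $[N]\setminus\{i\}$.
As $N\ge3$, the group is then transitive on $[N]$.

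\begin{proposition}
\label{prop:symmetry}
If the permutation group of $\mc{C}$ is doubly transitive, then $\Omega_N$ is symmetric, and $h=h_N$ satisfies
\[
P_b(p)=p\,h(p),\qquad\int_0^1h(p)\,dp=R .
\]
\end{proposition}
\begin{IEEEproof}
A permutation $\pi$ in the group maps $\Omega_i$ onto $\Omega_{\pi(i)}$.
Hence, the subgroup fixing $N$ preserves $\Omega_N$, and $h_1=\dots=h_N$.
Now apply~\eqref{eq:Pb} and Proposition~\ref{prop:area}.
\end{IEEEproof}

\section{Sharp Thresholds from Pivotal Intervals}
\label{sec:threshold}

In this section, the ground set is $[M]$ and $\Omega$ is a monotone family of its subsets.

\begin{definition}
The \emph{threshold} of $\Omega$ is the random variable
\begin{equation}
\label{eq:T}
T=\int_0^1\mathbf{1}\{A_p\notin\Omega\}\,dp .
\end{equation}
For $k\in[M]$, the sets and the times at which $k$ is \emph{pivotal} are
\begin{align*}
\partial_k\Omega&=\{A\subseteq[M]\mid A\cup\{k\}\in\Omega,\ A\setminus\{k\}\notin\Omega\},\\
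J_k&=\{p\in[0,1]\mid A_p\in\partial_k\Omega\}.
\end{align*}
\end{definition}

By monotonicity, $A_p\in\Omega$ implies $T\le p$.
Monotonicity also gives
\begin{equation}
\label{eq:convex}
A,A'\in\partial_k\Omega,\quad A\subseteq B\subseteq A'\quad\Longrightarrow\quad B\in\partial_k\Omega,
\end{equation}
because $B\cup\{k\}\supseteq A\cup\{k\}$ and $B\setminus\{k\}\subseteq A'\setminus\{k\}$.
In particular, $J_k$ is a (possibly empty) interval.
Let $L_k$ be its length.
Note that $J_k$ depends only on $U_{\sim k}=(U_j)_{j\ne k}$, and that
\begin{equation}
\label{eq:EL}
\E L_k=\int_0^1\mu_p(\partial_k\Omega)\,dp .
\end{equation}

\begin{lemma}
\label{lem:intervals}
For every monotone family $\Omega$,
\begin{enumerate}[a)]
\item $\Var T\le\frac14\sum_k\E L_k^2$,
\item $\sum_k\E L_k\le1$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
a) Fix $U_{\sim k}$.
For $p\notin J_k$, the integrand in~\eqref{eq:T} does not depend on $U_k$.
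So, as $U_k$ varies, $T$ stays in an interval of length $L_k$, and $\Var(T\mid U_{\sim k})\le L_k^2/4$.
The claim follows from the Efron-Stein inequality~\cite{ES,Steele},
\begin{equation}
\label{eq:ES}
\Var T\le\sum_k\E\Var(T\mid U_{\sim k}),
\end{equation}
which holds for any bounded function of independent variables and is proved in the Appendix.

b) Since $U_k$ is independent of $J_k$, we have $\E L_k=\Pr(U_k\in J_k)$.
If $U_k\in J_k$, then $A_p$ enters $\Omega$ exactly when $k$ is added to it, so $T=U_k$.
This happens for at most one $k$.
\end{IEEEproof}

The next lemma compares a random subcube with a random point.
It holds for all families, which matters because $\partial_k\Omega$ need not be monotone.

\begin{lemma}
\label{lem:subcube}
Let $0<s\le p\le1-s$.
For a family $\mc{F}$ of subsets of $[M]$, let $Q(\mc{F})$ be the probability that $\mc{F}$ contains every set $B$ with $A_{p-s}\subseteq B\subseteq A_{p+s}$.
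Then,
\[
Q(\mc{F})^{1-s}\le\mu_p(\mc{F}).
\]
\end{lemma}
\begin{IEEEproof}
Put $\theta=1-s$ and induct on $M$.
For $M=0$, the two sides are both $0$ or both $1$.
For $M\ge1$, let $\mc{F}_0$ and $\mc{F}_1$ consist of the sets $B\subseteq[M-1]$ with $B\in\mc{F}$ and with $B\cup\{M\}\in\mc{F}$, respectively.
Conditioning on $U_M$ gives
\begin{align*}
\mu_p(\mc{F})&=p\,\mu_p(\mc{F}_1)+(1-p)\,\mu_p(\mc{F}_0),\\
Q(\mc{F})&=(p-s)\,Q(\mc{F}_1)+(1-p-s)\,Q(\mc{F}_0)\\
&\qquad+2s\,Q(\mc{F}_0\cap\mc{F}_1).
\end{align*}
Let $x$ be the larger and $y$ the smaller of $Q(\mc{F}_0)$ and $Q(\mc{F}_1)$.
Let $\lambda=p-s$ if $x=Q(\mc{F}_1)$, and $\lambda=1-p-s$ otherwise.
The induction hypothesis and the bound $Q(\mc{F}_0\cap\mc{F}_1)\le y$ give
\begin{align*}
\mu_p(\mc{F})&\ge y^\theta+(\lambda+s)(x^\theta-y^\theta),\\
Q(\mc{F})&\le y+\lambda(x-y).
\end{align*}
The intervals $[y,\,y+\lambda(x-y)]$ and $[\lambda y,\,\lambda x]$ have the same length, and $\lambda y\le y$.
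Since $t\mapsto t^\theta$ is concave,
\[
\big(y+\lambda(x-y)\big)^\theta-y^\theta\le(\lambda x)^\theta-(\lambda y)^\theta=\lambda^\theta(x^\theta-y^\theta).
\]
Concavity also gives $\lambda^\theta\le\theta\lambda+1-\theta\le\lambda+s$.
Together, these inequalities show that $Q(\mc{F})^\theta\le\mu_p(\mc{F})$.
\end{IEEEproof}

\begin{theorem}
\label{thm:variance}
If $\Omega$ is monotone and symmetric and $M\ge2$, then
\[
\Var T\le\frac{2}{\log M}.
\]
\end{theorem}
\begin{IEEEproof}
By symmetry and~\eqref{eq:EL}, the numbers $\E L_k$ are equal, so Lemma~\ref{lem:intervals}(b) gives $\E L_k\le1/M$.
For $0<s\le p\le1-s$, let
\[
\varphi=\Pr\big(p-s\in J_k\text{ and }p+s\in J_k\big).
\]
We bound $\varphi$ in two ways.
By Markov's inequality, $\varphi\le\Pr(L_k\ge2s)\le1/(2sM)$.
By~\eqref{eq:convex}, $\varphi=Q(\partial_k\Omega)$, so Lemma~\ref{lem:subcube} gives $\varphi^{1-s}\le\mu_p(\partial_k\Omega)$.
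Hence,
\[
\varphi=\varphi^s\varphi^{1-s}\le(2sM)^{-s}\mu_p(\partial_k\Omega).
\]
The set of $p$ for which both $p-s$ and $p+s$ lie in $J_k$ has length $(L_k-2s)_+$.
Integrating over $p\in[s,1-s]$ and using~\eqref{eq:EL}, we get
\[
\E(L_k-2s)_+\le(2sM)^{-s}\,\E L_k .
\]
Now sum over $k$ and integrate over $s\in(0,1/2)$.
Since $\int_0^{1/2}(L_k-2s)_+\,ds=L_k^2/4$, the two parts of Lemma~\ref{lem:intervals} give
\[
\Var T\le\frac14\sum_k\E L_k^2\le\int_0^{1/2}(2sM)^{-s}\,ds .
\]
Finally, $(2s)^{-s}\le e^{1/(2e)}<2$ and $\int_0^\infty M^{-s}\,ds=1/\log M$.
\end{IEEEproof}

\section{Main Results}
\label{sec:main}

The theorem of the introduction now follows, with an explicit bound.

\begin{theorem}
\label{thm:main}
Let $\mc{C}$ be a linear code over $\F_q$ with length $N\ge3$, rate $R$, and a doubly transitive permutation group.
For $0\le p<1-R$,
\begin{equation}
\label{eq:main}
P_b(p)\le h(p)\le\frac{2}{(1-R-p)^2\log(N-1)} .
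\end{equation}
Consequently, every sequence of such codes with $N_n\to\infty$ and $R_n\to r\in(0,1)$ achieves capacity on the erasure channel under bit-MAP decoding.
\end{theorem}
\begin{IEEEproof}
Let $T$ be the threshold of $\Omega_N$, with $M=N-1$.
By Proposition~\ref{prop:symmetry} and~\eqref{eq:T}, the family $\Omega_N$ is symmetric, $P_b\le h$, and
\[
\E T=\int_0^1(1-h(p))\,dp=1-R .
\]
Chebyshev's inequality gives
\[
h(p)\le\Pr(T\le p)\le\frac{\Var T}{(1-R-p)^2},
\]
so~\eqref{eq:main} follows from Theorem~\ref{thm:variance}.
For fixed $p<1-r$, the gap $1-R_n-p$ has a positive limit, and the right side of~\eqref{eq:main} tends to $0$.
\end{IEEEproof}

A second use of Lemma~\ref{lem:subcube} handles block erasures when the minimum distance $\dmin$ is large.

\begin{corollary}
\label{cor:block}
If the sequence in Theorem~\ref{thm:main} satisfies $\dmin\ge cN/\log N$ for a constant $c>0$, then it also achieves capacity under block-MAP decoding.
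\end{corollary}
\begin{IEEEproof}
Fix $p<1-r$ and choose $s>0$ with $p+2s<1-r$.
Apply Lemma~\ref{lem:subcube} to $\Omega_N$, with $p+s$ in place of $p$.
By monotonicity, $Q(\Omega_N)=h(p)$.
Thus,~\eqref{eq:main} gives
\[
h(p)\le h(p+s)^{1/(1-s)}=o(1/\log N).
\]
If decoding fails, then the erasures cover the support of a nonzero codeword, and at least $\dmin$ bits are lost.
Hence, $P_B(p)\le NP_b(p)/\dmin\to0$.
\end{IEEEproof}

\section{Applications}
\label{sec:applications}

We recover two of the applications in~\cite{KKMPSU}.
In both, $N=2^m\to\infty$ and the rates tend to some $r\in(0,1)$.

\subsection{Reed-Muller Codes}

The code $\mathrm{RM}(v,m)$ consists of the evaluations on $\F_2^m$ of the polynomials of degree at most $v$.
Invertible affine maps of $\F_2^m$ preserve this code, and they send any pair of distinct points to any other.
By Theorem~\ref{thm:main}, Reed-Muller codes achieve capacity under bit-MAP decoding.

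\subsection{BCH Codes}

Extended primitive narrow-sense binary BCH codes are invariant under the maps $x\mapsto\beta x+\gamma$ of $\F_{2^m}$ with $\beta\ne0$~\cite[Theorem~5.1.9]{HP}, and these maps act doubly transitively.
With designed distance $v+1$, the generator polynomial has degree $N-1-K\le mv$, and the BCH bound~\cite[Theorem~5.1.1]{HP} gives $\dmin\ge v+1\ge(N-K)/m$.
By Theorem~\ref{thm:main} and Corollary~\ref{cor:block}, these codes achieve capacity under both bit-MAP and block-MAP decoding.

\section{Discussion}
\label{sec:discussion}

\subsection{Comparison with the Earlier Proof}

The proof in~\cite{KKMPSU} rests on the inequality
\[
h'(p)\ge C\log(N-1)\,h(p)(1-h(p)).
\]
To derive it along the lines of~\cite{Rossignol,FS}, one proves a logarithmic Sobolev inequality for a biased bit and tensorizes it.
One applies the result to each martingale difference of the indicator of $\Omega_N$, bounds each entropy from below by a ratio of norms, and sums the Dirichlet forms.
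This yields an implicit inequality for the total influence, which must be solved, converted by the Margulis-Russo formula, and integrated.
The Fourier route uses biased characters, hypercontractivity, and a splitting by degree instead.

Both routes bound the influences at one value of $p$ at a time.
There, the Efron-Stein inequality gains nothing from small influences, because the discrete derivatives are $0$ or $1$ and so equal their squares.
For the threshold $T$, the corresponding quantities are the lengths $L_k$, and $L_k^2$ can be far smaller than $L_k$.
The plain Efron-Stein inequality is then enough.
One still needs some statement that rare events are unstable.
Because of~\eqref{eq:convex}, a very weak one suffices, namely Lemma~\ref{lem:subcube}.

\subsection{Speed of Convergence}
\label{sec:limits}

The simplification has a quantitative price.
Theorem~\ref{thm:variance} bounds the transition width of $h$ by $O(1/\sqrt{\log N})$, and~\eqref{eq:main} gives $P_b(p)=O(1/\log N)$ below capacity.
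The method of~\cite{KKMPSU} gives width $O(1/\log N)$ and polynomial decay of $P_b(p)$, and hence a weaker distance condition than the one in Corollary~\ref{cor:block}.
The block-MAP result for Reed-Muller codes is a separate theorem of~\cite{KKMPSU} whose proof uses more than double transitivity.
We do not reprove it; see~\cite{Pfister} for a recent proof.

\subsection{Weaker Symmetry}

Symmetry enters Theorem~\ref{thm:variance} only through the bound $\E L_k\le1/M$.
By~\eqref{eq:EL}, $\E L_k$ is the Shapley value of $k$ (see~\cite{KL}).
If all Shapley values of a monotone family are at most $\delta<1$, the same proof gives $\Var T\le2/\log(1/\delta)$, and thus the sharp threshold proved in~\cite{Kalai}.
Also, Lemma~\ref{lem:intervals}(b) bounds $\E L_k$ by the reciprocal of the size of the orbit of $k$ under the symmetries of $\Omega$.
So a sequence of transitive codes with rates tending to $r\in(0,1)$ achieves capacity under bit-MAP decoding whenever the smallest orbit on $[N-1]$ of the subgroup fixing $N$ grows without bound.
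This criterion is due to Kumar, Calderbank, and Pfister~\cite{KCP}.

\section{Conclusion}

Doubly transitive codes achieve capacity on erasure channels because of two facts about the time at which a bit is lost.
Its mean is $1-R$, by a dimension count.
Its variance is small, because a bit that is rarely pivotal is even more rarely pivotal for long.

\appendix[Proof of the Efron-Stein Inequality]

We recall the standard proof of~\eqref{eq:ES}, as in~\cite[Sec.~3.1]{BLM}.
Let
\[
D_k=\E[T\mid U_1,\dots,U_k]-\E[T\mid U_1,\dots,U_{k-1}].
\]
These martingale differences are orthogonal and sum to $T-\E T$, so $\Var T=\sum_k\E D_k^2$.
By independence,
\[
D_k=\E\big[\,T-\E[T\mid U_{\sim k}]\;\big|\;U_1,\dots,U_k\big].
\]
Jensen's inequality now gives $\E D_k^2\le\E\Var(T\mid U_{\sim k})$.

\end{document}
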